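\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cS}{\mathcal S}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Points in general position and the $K(\pi,1)$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and conventions}

\subsection{Introduction}
In the paper \cite{FN}, Fadell and Neuwirth showed that forgetting a
point of a configuration of distinct points is a fibration. It follows
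that the moduli space of $n$ ordered points on $\PP^1$ is a $K(\pi,1)$
space. It is also a rational $K(\pi,1)$ space, that is, its rational
cohomology is computed by the nilpotent completion of its fundamental
group (see \cite{F}).

The analogue in higher dimension is the space $X(k,n)$ of $n$ ordered
points of $\PP^{k-1}$, no $k$ of them on a hyperplane, modulo projective
transformations. Up to a torus factor, it is the open set $G(k,n)$ of the
Grassmannian on which no Pl\"ucker coordinate vanishes. The corresponding
generalized braid groups are studied in \cite{Mo}. Hain and MacPherson
\cite{HM} defined higher logarithms on the spaces $G^p_q=G(p,p+q+1)$, and
the rational $K(\pi,1)$ property is the main ingredient of their approach
to existence. In \cite{H}, Hain pointed out that the forgetful map
$G(3,7)\to G(3,6)$ is not a fibration. He proved that every $G(k,n)$
contains a Zariski open set which is both a $K(\pi,1)$ and a rational
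$K(\pi,1)$, and constructed higher logarithms on such open sets. This
leaves the question whether $G(k,n)$ itself has either property. It has
both if $k\leq 2$ or $n-k\leq 2$. We know of no earlier determination of
asphericity in the other cases.

In this paper, we answer the rational question in all cases, and the
topological question in all but two cases up to the duality
$k\leftrightarrow n-k$.

\begin{theorem}\label{intro}
Let $3\leq k\leq n-3$.
\begin{enumerate}
\item If $n\geq 9$ or $(k,n)=(4,8)$, then $X(k,n)$ and $G(k,n)$ are not
$K(\pi,1)$ spaces. More precisely, $\pi_i\otimes\Q\neq 0$ for some $i$
with $2\leq i\leq 10$.
\item $G(k,n)$ is never a rational $K(\pi,1)$ space. If $n\geq 7$, the
property fails in cohomological degree $7$.
\item $X(3,6)$ and $G(3,6)$ are $K(\pi,1)$ spaces.
\end{enumerate}
\end{theorem}

We do not decide whether $X(3,7)\simeq X(4,7)$ and $X(3,8)\simeq X(5,8)$
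are $K(\pi,1)$ spaces. Statement (3) is a direct combination of the period
map of \cite{MSY}, \cite{Ma} with a theorem of Allcock \cite{A}.

We explain the method for nine points in the plane. The nine flexes of a
smooth cubic have twelve collinear triples. Thus twelve boundary divisors
of the ten dimensional variety $X(3,9)$ pass through one point. They do
not cross normally, but any three of them do, and this is enough to make
their meridians commute. Hence the fundamental group contains $\Z^{12}$,
which is impossible for an aspherical affine variety of dimension ten.
In general $\pi_1(X(k,n))$ contains a free abelian group of rank at least
$\frac1n\binom nk$ (Corollary \ref{rank}), while $X(k,n)$ has dimension
$(k-1)(n-k-1)$. For the nilpotent completion it is enough that the
divisors meet in pairs. There we can use the Fano plane, although it has
no complex realization.

The use of a large abelian subgroup as an obstruction is known for
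hyperplane arrangements (see \cite{Ha}, \cite{FR}). For recent
non-asphericity results on other moduli spaces, see \cite{CHQY}. The
families of minors used below also appear in tropical geometry, where
they give cones of the Dressian whose dimension exceeds that of the
tropical Grassmannian (\cite{HJJS}, \cite{JS}).

\subsection{Conventions}
Varieties are defined over $\C$ and carry the analytic topology. For a
nowhere vanishing function $u$ on a space $Y$, the class of
$(2\pi\sqrt{-1})^{-1}d\log u$ in $H^1(Y,\Z)$ is denoted by $[u]$. Its
value on a loop or a homology class $\gamma$ is denoted by
$\langle u,\gamma\rangle$.

For a finitely generated group $\pi$, we set
$H^{\bullet}_{cts}(\pi,\Q)=\varinjlim H^{\bullet}(N,\Q)$, where $N$ runs
through the nilpotent quotients of $\pi$. As in \cite{H}, a connected
variety $Y$ is called a rational $K(\pi,1)$ space if the natural map
\begin{equation}\label{comparison}
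H^{\bullet}_{cts}(\pi_1(Y),\Q)\to H^{\bullet}(Y,\Q)
\end{equation}
is an isomorphism. An \emph{index set} means a subset of $\{1,\dots,n\}$
with $k$ elements. From now on we assume $3\leq k\leq n-3$.

\section{Generic Grassmannian and sparse points}

\subsection{Definition of generic Grassmannian}
Let $\Gr(k,n)$ be the space of $k\times n$ matrices of rank $k$ modulo the
left action of $GL_k$. For an index set $I$, let $\Delta_I$ be the minor
with columns in $I$. We define $G(k,n)$ by the conditions $\Delta_I\neq0$
for all $I$. Its quotient by the torus which scales the columns is
$X(k,n)$.

A point of $G(k,n)$ has a unique representative $(1_k\mid B)$. By the
torus action we can normalize the first row and the first column of $B$ to
consist of $1$'s. Therefore
\begin{equation}\label{product}
G(k,n)\simeq X(k,n)\times(\C^\times)^{n-1},
\end{equation}
and $X(k,n)$ is the complement of a hypersurface in an affine space of
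dimension $d(k,n)=(k-1)(n-k-1)$. In particular it is smooth and affine,
and by \cite{AF} we have
\begin{equation}\label{vanishing}
H^i(X(k,n),\Q)=0\qquad\text{for }i>d(k,n).
\end{equation}

Taking the annihilator of the row space gives an isomorphism
$\Gr(k,n)\simeq\Gr(n-k,n)$, under which the coordinate $\Delta_I$
corresponds to the complementary coordinate $\pm\Delta_{I^c}$. It induces
$G(k,n)\simeq G(n-k,n)$ and $X(k,n)\simeq X(n-k,n)$. We call it the
duality.

The Grassmannian is simply connected. The divisors $\{\Delta_I=0\}$ are
irreducible and distinct, and each of them represents the generator of
$H^2(\Gr(k,n),\Z)=\Z$. By the exact sequence of cohomology with supports,
$H^1(G(k,n),\Z)$ is identified with the group of monomials
$$
u_c=\prod_I\Delta_I^{c_I},\qquad c_I\in\Z,\quad\sum_Ic_I=0.
$$
We define $t_I\in H_1(G(k,n),\Q)$ by $\langle u_c,t_I\rangle=c_I$. If
$\sum_{I\ni i}c_I=0$ for every $i$, then $u_c$ is invariant under the
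torus and is a function on $X(k,n)$.

\subsection{Sparse points}

\begin{definition}
\begin{enumerate}
\item A family $\cS$ of index sets is said to be sparse if no two distinct
members have $k-1$ elements in common.
\item For $A\in\Gr(k,n)$, we set $\cS(A)=\{I\mid\Delta_I(A)=0\}$. The point
$A$ is said to be sparse if $\cS(A)$ is sparse. (In the language of
matroids, $A$ realizes a sparse paving matroid.)
\end{enumerate}
\end{definition}

\begin{example}\label{examples}
\begin{enumerate}
\item The nine flexes of a smooth plane cubic give a sparse point of
$\Gr(3,9)$ with twelve vanishing minors. Indeed the line through two
flexes contains exactly one more flex, so there are $\binom92/3=12$
collinear triples.

\item Let $\zeta$ be a primitive $n$-th root of unity and $s\in\Z/n\Z$.
Let $A_s$ be the matrix whose $j$-th column is the value of
$$
(z,\ z^2,\ \dots,\ z^{k-1},\ z^k+(-1)^k\zeta^s)
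$$
at $z=\zeta^j$. The minor $\Delta_I$ vanishes if and only if
$\prod_{j\in I}(z-\zeta^j)$ is a linear combination of these $k$
polynomials. Comparing the constant terms, we have
$$
\cS(A_s)=\Big\{I\ \Big|\ \sum_{j\in I}j\equiv s\bmod n\Big\}.
$$
This family is sparse, and for some $s$ it has at least
$\frac1n\binom nk$ members. For $(k,n,s)=(4,8,2)$ it has ten members.
Written as sets of residues modulo $8$, they are
$$
\{0,1,2,7\},\ \{0,1,3,6\},\ \{0,1,4,5\},\ \{0,2,3,5\},\ \{1,2,3,4\}
$$
and their complements.

\item Consider the matrix
$$
\begin{pmatrix}
1&0&0&1&1&0&1\\
0&1&0&1&0&1&1\\
0&0&1&0&1&1&1
\end{pmatrix}.
$$
The index sets with even minor form the sparse family $\mathcal F$ of the
seven lines of the Fano plane. Six of these minors are zero, and
$\Delta_{\{4,5,6\}}=-2$. The automorphism group of the Fano plane is
transitive on lines. Therefore, for every $L\in\mathcal F$, there is a
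point $A\in\Gr(3,7)$ with $\cS(A)=\mathcal F-\{L\}$.
\end{enumerate}
\end{example}

In the next lemma the family is not assumed to come from a point.

\begin{lemma}\label{units}
Let $\cS$ be a sparse family. There exist an integer $N>0$ and nowhere
vanishing functions $u_I$ $(I\in\cS)$ on $X(k,n)$ whose pull backs to
$G(k,n)$ satisfy
$$
\langle u_I,t_J\rangle=N\delta_{IJ}\qquad(I,J\in\cS).
$$
\end{lemma}

\begin{proof}
We set $e_J=\sum_{j\in J}e_j\in\Q^n$, and show that the vectors $e_J$ with
$J\notin\cS$ span $\Q^n$. Let $i\neq j$, and choose a set $K$ of $k-2$
indices different from $i,j$. There are $n-k\geq3$ indices $l$ outside
$K\cup\{i,j\}$. By sparseness, $K\cup\{i,l\}\in\cS$ for at most one of
them, and $K\cup\{j,l\}\in\cS$ for at most one of them. Using a remaining
index $l$, we see that $e_i-e_j$ is in the span. Since the sum of the
coordinates of $e_J$ is not zero, the span is $\Q^n$.

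Thus there are $N>0$ and integers $m_{IJ}$ with
$Ne_I=\sum_{J\notin\cS}m_{IJ}e_J$ for all $I\in\cS$. The monomials
$u_I=\Delta_I^N\prod_{J\notin\cS}\Delta_J^{-m_{IJ}}$ have the required
properties.
\end{proof}

\begin{lemma}\label{three}
Let $A$ be a matrix representing a sparse point. Then any set of at most
three of the differentials $d\Delta_I$ $(I\in\cS(A))$ is linearly
independent at $A$ on the space of $k\times n$ matrices.
\end{lemma}

\begin{proof}
Any $k-1$ columns of $A$ are independent, since otherwise all index sets
containing them would belong to $\cS(A)$. Hence, for $I\in\cS(A)$, the
columns in $I$ span a hyperplane $\{\xi_I=0\}$ of $\C^k$. They satisfy a
linear relation, unique up to a scalar, whose coefficients $\lambda_{I,i}$
$(i\in I)$ are all nonzero. The hyperplane contains no column
$j\notin I$, since otherwise $(I-\{i\})\cup\{j\}\in\cS(A)$ for $i\in I$.
Therefore the linear forms $\xi_I$ are pairwise non-proportional.

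The adjugate of the submatrix with columns in $I$ is a nonzero multiple of
$\lambda_I\otimes\xi_I$. After scaling $\lambda_I$, we have
$$
d\Delta_I(b_1,\dots,b_n)=\sum_{i\in I}\lambda_{I,i}\,\xi_I(b_i)
\qquad(b_i\in\C^k).
$$
In particular $d\Delta_I\neq0$. Suppose that two or three of these
differentials satisfy a linear relation with all coefficients nonzero.
Choose an index $i$ which belongs to some but not all of the index sets
involved. The terms in $b_i$ give a nontrivial relation among at most two
of the forms $\xi_I$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lifting}
Assume $3\leq k_0\leq k$ and $3\leq n_0-k_0\leq n-k$. There exist a
morphism $\rho:G(k,n)\to G(k_0,n_0)$ and an injection $I\mapsto I'$ from
the index sets for $(k_0,n_0)$ to those for $(k,n)$ with the following
properties.
\begin{enumerate}
\item $\rho_*t_{I'}=t_I$ for all $I$.
\item For every sparse point $A\in\Gr(k_0,n_0)$, there is a sparse point
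$A'\in\Gr(k,n)$ with $\cS(A')=\{I'\mid I\in\cS(A)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two properties are stable under composition. They hold for the
duality with $I'=I^c$. They also hold with $I'=I$ for the map
$G(k_0,n_0+1)\to G(k_0,n_0)$ which forgets the last column. Here (1) is
clear, and for (2) we add to $A$ a column lying on none of the hyperplanes
spanned by $k_0-1$ columns of $A$. This step raises $n_0-k_0$ by one and
keeps $k_0$. Its conjugate by the duality raises $k_0$ by one and keeps
$n_0-k_0$. The lemma follows by repeating these steps.
\end{proof}

\section{Commuting meridians}

We use the following classical theorem of Zariski (see \cite{Ha}). Let
$\ell_1,\dots,\ell_m$ be linear forms on $\C^3$ such that any set of at
most three of them is independent, and let
$M=\{\ell_1\cdots\ell_m\neq0\}$. Then the map
\begin{equation}\label{zariski}
\pi_1(M)\to\Z^m:\gamma\mapsto(\langle\ell_i,\gamma\rangle)_i
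\end{equation}
is an isomorphism.

\begin{proposition}\label{local}
Let $f_1,\dots,f_m$ be holomorphic functions vanishing at the center $0$
of a ball $U\subset\C^r$, $r\geq3$. Assume that any set of at most three of
their differentials is independent at $0$. Then there is a homomorphism
$$
\varphi:\Z^m\to\pi_1(U-\{f_1\cdots f_m=0\})
$$
such that $\langle f_i,\varphi(e_j)\rangle=\delta_{ij}$.
\end{proposition}

\begin{proof}
Let $W\subset\C^r$ be a general linear subspace of dimension three. The
restrictions $\ell_i$ of $df_i(0)$ to $W$ satisfy the hypothesis of
Zariski's theorem. Let $M\subset W$ be as above, and let $K$ be the
$2$-skeleton of the torus $(S^1)^m$ with its standard cell structure. Since
$\dim K\leq2$ and $\pi_1(K)=\Z^m$, the inverse of (\ref{zariski}) is
induced by a continuous map $g:K\to M$.

The set $g(K)$ is compact. On it the functions $|\ell_i|$ have a positive
lower bound, and $f_i(\epsilon w)=\epsilon\ell_i(w)+O(\epsilon^2)$
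uniformly. For small $\epsilon>0$, we therefore have
$\epsilon g(K)\subset U$ and
$$
|f_i(\epsilon g(x))-\epsilon\ell_i(g(x))|<|\epsilon\ell_i(g(x))|
\qquad(x\in K,\ 1\leq i\leq m).
$$
Thus $f_i\circ(\epsilon g)$ does not vanish, and it is homotopic to
$\ell_i\circ g$ as a map from $K$ to $\C^\times$. The homomorphism induced
by $\epsilon g$ has the required property.
\end{proof}

\begin{theorem}\label{abelian}
Let $A\in\Gr(k,n)$ be a sparse point. There is a homomorphism
$\varphi:\Z^{\cS(A)}\to\pi_1(G(k,n))$ which sends the generator indexed by
$I$ to a loop with homology class $t_I$. Its composite with
$\pi_1(G(k,n))\to\pi_1(X(k,n))$ is injective.
\end{theorem}

\begin{proof}
We represent $A$ by a matrix, and choose a ball $U$ around it on which the
minors $\Delta_J$ with $J\notin\cS(A)$ do not vanish. These minors have
winding number zero on every loop in $U$. By Lemma \ref{three}, we can
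apply Proposition \ref{local} to the remaining minors. The complement of
their zeros in $U$ maps to $G(k,n)$, and this gives $\varphi$. The
injectivity follows by evaluating the functions of Lemma \ref{units}.
\end{proof}

By Example \ref{examples} (2), we have the following corollary.

\begin{corollary}\label{rank}
The group $\pi_1(X(k,n))$ contains a free abelian subgroup of rank at least
$\frac1n\binom nk$. In particular, its cohomological dimension is at least
$\frac1n\binom nk$.
\end{corollary}

\section{Higher homotopy groups}

In this section, we prove Theorem \ref{intro} (1).

\begin{lemma}\label{edge}
Let $Y$ be a connected CW complex such that $\pi_i(Y)\otimes\Q=0$ for
$2\leq i\leq m-1$. Then $H^m(\pi_1(Y),\Q)\to H^m(Y,\Q)$ is injective.
\end{lemma}

\begin{proof}
By the rational Hurewicz theorem, the universal cover $\widetilde Y$
satisfies $H^j(\widetilde Y,\Q)=0$ for $0<j<m$. Hence no nonzero
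differential arrives at $E_r^{m,0}$ in the spectral sequence
$E_2^{i,j}=H^i(\pi_1(Y),H^j(\widetilde Y,\Q))\Rightarrow H^{i+j}(Y,\Q)$.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
\begin{enumerate}
\item If $n\geq9$ and $k\in\{3,n-3\}$, then
$\pi_i(X(k,n))\otimes\Q\neq0$ for some $i$ with $2\leq i\leq10$.
\item If $4\leq k\leq n-4$, then $\pi_i(X(k,n))\otimes\Q\neq0$ for some $i$
with $2\leq i\leq9$.
\end{enumerate}
The same statements hold for $G(k,n)$.
\end{theorem}

\begin{proof}
By (\ref{product}), it is enough to consider $G=G(k,n)$. In case (1), we
may assume $k=3$ by the duality, and we set $(k_0,n_0,m)=(3,9,11)$. In case
(2), we set $(k_0,n_0,m)=(4,8,10)$. In both cases $m=d(k_0,n_0)+1$.

By Example \ref{examples} (1) and (2), there is a sparse point
$A\in\Gr(k_0,n_0)$ such that $\cS(A)$ contains $m$ distinct index sets
$I_1,\dots,I_m$. Let $u_1,\dots,u_m$ be the corresponding functions of
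Lemma \ref{units}. Let $\rho$ and $A'$ be as in Lemma \ref{lifting}. We set
$$
a_i=\rho^*[u_i]\in H^1(G,\Q)=H^1(\pi_1(G),\Q),\qquad
a=a_1\cdots a_m\in H^m(\pi_1(G),\Q).
$$
Theorem \ref{abelian} for $A'$ gives a homomorphism
$\varphi:\Z^m\to\pi_1(G)$ such that $\varphi(e_j)$ has homology class
$t_{I_j'}$. Then
$$
a_i(\varphi(e_j))=\langle u_i,t_{I_j}\rangle=N\delta_{ij}.
$$
Therefore $\varphi^*a$ is $N^m$ times a generator of $H^m(\Z^m,\Z)$, and
$a\neq0$. On the other hand, the image of $a$ in $H^m(G,\Q)$ is pulled back
from $H^m(X(k_0,n_0),\Q)$, which is zero by (\ref{vanishing}). The theorem
follows from Lemma \ref{edge}.
\end{proof}

\section{Nilpotent completion}

\subsection{Holonomy Lie algebra}
We set $G=G(k,n)$ and $V=H^1(G,\C)$. Let $R\subset\bigwedge^2V$ be the
kernel of the cup product. The holonomy Lie algebra $\h$ is the quotient of
the free Lie algebra on $V^*=H_1(G,\C)$ by the ideal generated by
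$R^\perp\subset\bigwedge^2V^*$. It is graded by giving weight one to the
generators. Let $H^\bullet(\h)$ be the cohomology of the
Chevalley--Eilenberg complex on the graded dual of $\h$. It inherits a
weight grading, and $H^1(\h)=V$. The following proposition is standard
(see \cite{K}, \cite{PY}).

\begin{proposition}\label{holonomy}
There is an isomorphism of algebras
$H^\bullet_{cts}(\pi_1(G),\Q)\otimes\C\simeq H^\bullet(\h)$ under which
(\ref{comparison}) becomes a homomorphism of algebras
$$
\theta:H^\bullet(\h)\to H^\bullet(G,\C)
$$
with the following properties. It is the identity on $V$, and it is zero on
the weight $j$ part of $H^i(\h)$ if $j\neq i$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the algebra of forms on $G$ generated over $\C$ by the
forms $d\log u_c$. Its differential is zero. Its elements are logarithmic
on any normal crossing compactification, so $\Omega$ injects into
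$H^\bullet(G,\C)$ by \cite[3.2.13, 3.2.14]{D}. Its degree one part is $V$.
Therefore $\Omega$ and the de Rham complex of $G$ have the same $1$-minimal
model. The $1$-minimal model of $\Omega$ is the Chevalley--Eilenberg
complex of $\h$, with the map which is the identity on the generators of
weight one and zero on the other generators (see \cite{PY}). By Sullivan's
theorem \cite{S}, the map induced on cohomology by the $1$-minimal model of
$G$ is (\ref{comparison}) tensored with $\C$.
\end{proof}

\subsection{The Fano class}

\begin{theorem}\label{fano}
If $n\geq7$, the map
$H^7_{cts}(\pi_1(G(k,n)),\Q)\to H^7(G(k,n),\Q)$ is not injective.
\end{theorem}

\begin{proof}
By the duality, we may assume $n-k\geq4$. We apply Lemma \ref{lifting} with
$(k_0,n_0)=(3,7)$. Let $\mathcal F=\{I_1,\dots,I_7\}$ be the family of
Example \ref{examples} (3).

Let $i\neq j$. By that example, $I_i$ and $I_j$ belong to $\cS(A)$ for some
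sparse point $A\in\Gr(3,7)$. By Lemma \ref{lifting} and Theorem
\ref{abelian}, the classes $t_{I_i'}$ and $t_{I_j'}$ are represented by
commuting loops in $G$. These loops extend to a map $S^1\times S^1\to G$.
Pulling back cup products by this map, we see that $R$ vanishes on
$t_{I_i'}\wedge t_{I_j'}$. Hence $[t_{I_i'},t_{I_j'}]=0$ in $\h$.

Thus $e_j\mapsto t_{I_j'}$ defines a homomorphism $\psi$ from the abelian
Lie algebra $\C^7$ to $\h$. Let $u_1,\dots,u_7$ be the functions of Lemma
\ref{units} for $\mathcal F$, and let $a\in H^7(\h)$ be the product of the
classes $\rho^*[u_i]\in V$. Then
$$
\psi^*a=N^7\,e_1^*\wedge\cdots\wedge e_7^*\neq0,
$$
so $a\neq0$. The class $\theta(a)$ is pulled back from $H^7(X(3,7),\C)$.
Since $d(3,7)=6$, it is zero by (\ref{vanishing}).
\end{proof}

\begin{remark}
The commuting loops in this proof depend on the pair $(i,j)$. The argument
gives an abelian subalgebra of dimension seven in $\h$, but it does not
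give a subgroup $\Z^7$ of $\pi_1(X(3,7))$. For this reason it does not
decide the asphericity of $X(3,7)$ and $X(3,8)$.
\end{remark}

\section{Six points in the plane}

\subsection{The rational $K(\pi,1)$ property}

\begin{proposition}\label{six rational}
The space $G(3,6)$ is not a rational $K(\pi,1)$ space.
\end{proposition}

\begin{proof}
We first compute the Poincar\'e polynomial $P(t)$ of $G(3,6)$. The space
$X(3,5)$ is the complement of the six lines joining four general points,
and its Poincar\'e polynomial is $(1+2t)(1+3t)$. A fiber of
$X(3,6)\to X(3,5)$ is the complement of the ten lines joining five points.
These lines have five quadruple points. All other intersections are double
points, since three lines through any other point would involve six of the
given points. There are fifteen double points. Hence the fiber has $b_1=9$,
Euler characteristic $13$, and $b_2=21$.

After blowing up the five points, the boundary is a relative normal
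crossing divisor over $X(3,5)$, so the map is a fiber bundle. The
cohomology of the complement of a line arrangement is generated in degree
one, and $H^1$ of the fiber is spanned by restrictions of classes $[u]$ on
$X(3,6)$. By the Leray--Hirsch theorem and (\ref{product}), we have
$$
P(t)=(1+t)^5(1+2t)(1+3t)(1+9t+21t^2).
$$

Suppose that the map $\theta$ of Proposition \ref{holonomy} is an
isomorphism. Then $H^i(\h)$ is of pure weight $i$ and has dimension
$b_i(G(3,6))$. Taking the Euler characteristic of the Chevalley--Eilenberg
resolution in each weight, we see that the Hilbert series of the enveloping
algebra of $\h$ is $1/P(-t)$. Thus this series has nonnegative
coefficients. Its poles are $1$, $1/2$, $1/3$ and two nonreal numbers of
absolute value $1/\sqrt{21}<1/3$. So its radius of convergence is
$1/\sqrt{21}$, and it is regular at $t=1/\sqrt{21}$. This contradicts
Pringsheim's theorem.
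\end{proof}

\subsection{The period map}
Let $T$ be the odd unimodular lattice of signature $(2,4)$, and let $D$ be
a connected component of
$$
\{[z]\in\PP(T\otimes\C)\mid z\cdot z=0,\ z\cdot\bar z>0\}.
$$
It is a Hermitian symmetric space of noncompact type. Let $H\subset D$ be
the union of the hyperplane sections $r^\perp$ for $r\in T$ with
$r\cdot r=-1$. This family is locally finite. We use the following two
results.

\begin{enumerate}
\item (\cite{MSY}, \cite{Ma}) A point of $X(3,6)$ determines six lines in
the dual plane, and the minimal resolution of the double cover branched
along them is a K3 surface. The periods of these surfaces give a local
biholomorphism from the universal cover of $X(3,6)$ to $D-H$. It is
equivariant for a homomorphism from $\pi_1(X(3,6))$ to a subgroup $\Gamma$
of finite index in $O(T)$, and the induced map $X(3,6)\to(D-H)/\Gamma$ is
finite and surjective.

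\item (\cite{A}) In a Hermitian symmetric space of noncompact type,
consider a locally finite family of complete, connected, totally geodesic
complex hypersurfaces which are orthogonal wherever they meet. Then the
complement of their union is a $K(\pi,1)$ space.
\end{enumerate}

\begin{proposition}\label{six aspherical}
The space $X(3,6)$ is a $K(\pi,1)$ space.
\end{proposition}

\begin{proof}
We argue as Allcock \cite{A} does for Enriques surfaces. If two distinct
hyperplanes $r^\perp$ and $s^\perp$ of $H$ meet in $D$, then $r$ and $s$
span a negative definite plane. Hence $(r\cdot s)^2<1$, that is,
$r\cdot s=0$. The two hyperplanes are then orthogonal, and $D-H$ is a
$K(\pi,1)$ space by (2).

Let $\Gamma'\subset\Gamma$ be a torsion free subgroup of finite index, and
let $X'\to X(3,6)$ be the finite cover corresponding to its inverse image.
By (1), the map $X'\to(D-H)/\Gamma'$ is a proper local biholomorphism,
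hence a covering map. Therefore $X(3,6)$ and $D-H$ have the same universal
cover.
\end{proof}

\subsection{Proof of Theorem \ref{intro}}
The two cases of Theorem \ref{main} cover all pairs with $n\geq9$ and the
pair $(4,8)$. This proves (1). Statement (2) follows from Theorem
\ref{fano} and Proposition \ref{six rational}. Statement (3) follows from
Proposition \ref{six aspherical} and (\ref{product}). \qed

\begin{thebibliography}{CHQY}

\bibitem[A]{A} D. Allcock, Asphericity of moduli spaces via curvature,
J. Differential Geom. 55 (2000), 441--451.

\bibitem[AF]{AF} A. Andreotti, T. Frankel, The Lefschetz theorem on
hyperplane sections, Ann. of Math. 69 (1959), 713--717.

\bibitem[CHQY]{CHQY} D. Chen, J. Huang, Y. Qiu, F. Yu, Non-asphericity of
strata of genus-one differentials and stability spaces, arXiv:2606.24135.

\bibitem[D]{D} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40
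(1971), 5--57.

\bibitem[FN]{FN} E. Fadell, L. Neuwirth, Configuration spaces, Math. Scand.
10 (1962), 111--118.

\bibitem[F]{F} M. Falk, The minimal model of the complement of an
arrangement of hyperplanes, Trans. Amer. Math. Soc. 309 (1988), 543--556.

\bibitem[FR]{FR} M. Falk, R. Randell, On the homotopy theory of
arrangements, Adv. Stud. Pure Math. 8 (1987), 101--124.

\bibitem[H]{H} R. Hain, The existence of higher logarithms, Compositio
Math. 100 (1996), 247--276.

\bibitem[HM]{HM} R. Hain, R. MacPherson, Higher logarithms, Illinois J.
Math. 34 (1990), 392--475.

\bibitem[Ha]{Ha} A. Hattori, Topology of $\C^n$ minus a finite number of
affine hyperplanes in general position, J. Fac. Sci. Univ. Tokyo 22 (1975),
205--219.

\bibitem[HJJS]{HJJS} S. Herrmann, A. Jensen, M. Joswig, B. Sturmfels, How
to draw tropical planes, Electron. J. Combin. 16 (2009), no. 2, R6.

\bibitem[JS]{JS} M. Joswig, B. Schr\"oter, Matroids from hypersimplex
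splits, J. Combin. Theory Ser. A 151 (2017), 254--284.

\bibitem[K]{K} T. Kohno, On the holonomy Lie algebra and the nilpotent
completion of the fundamental group of the complement of hypersurfaces,
Nagoya Math. J. 92 (1983), 21--37.

\bibitem[Ma]{Ma} K. Matsumoto, Theta functions on the bounded symmetric
domain of type $I_{2,2}$ and the period map of a 4-parameter family of K3
surfaces, Math. Ann. 295 (1993), 383--409.

\bibitem[MSY]{MSY} K. Matsumoto, T. Sasaki, M. Yoshida, The monodromy of
the period map of a 4-parameter family of K3 surfaces and the
hypergeometric function of type $(3,6)$, Internat. J. Math. 3 (1992),
1--164.

\bibitem[Mo]{Mo} V. Moulton, Vector braids, J. Pure Appl. Algebra 131
(1998), 245--296.

\bibitem[PY]{PY} S. Papadima, S. Yuzvinsky, On rational $K[\pi,1]$ spaces
and Koszul algebras, J. Pure Appl. Algebra 144 (1999), 157--167.

\bibitem[S]{S} D. Sullivan, Infinitesimal computations in topology, Publ.
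Math. IH\'ES 47 (1977), 269--331.

\end{thebibliography}

\end{document}
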